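\documentclass[onecolumn,notitlepage,amsmath,amssymb,aps]{revtex4-1}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\braket}[2]{\langle #1\vert #2\rangle}
\newcommand{\kb}[2]{\lvert #1\rangle\langle #2\rvert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Coherently guided quantum generative adversarial learning\\ for optimal multiparameter estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hong-Ou-Mandel interferometer is a convenient discriminator for quantum generative adversarial learning because it compares two photons without resolving their modes. It returns only one bit per photon pair, however, so a generator steered by classical feedback cannot learn a $d$-dimensional state from $T$ pairs with infidelity below order $d^2/T$. Here, we show that a generator that keeps its latent variables in superposition overcomes this limit with the same discriminator. At visibility $V$ its infidelity is asymptotically $(d-1)[1+(d-1)(1-V^2)]/(V^2T)$, and we prove that no generator does better. At unit visibility this equals the precision of the best collective measurement on all $T$ copies, including the constant. We also determine the exact limits for estimating $n$ phases simultaneously, where the mean square error per phase at unit visibility falls from $n^2/T$ to $n/T$.
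\end{abstract}
\maketitle

\section{Introduction}
In a quantum generative adversarial network (QGAN), a generator learns to imitate an unknown source from the verdicts of a discriminator \cite{lloyd,dallaire}. Huang, Chen and Chen \cite{huang} built a self-guided QGAN whose discriminator is a Hong-Ou-Mandel (HOM) interferometer \cite{hom,garcia}. Their generator follows a stochastic gradient, as in self-guided tomography \cite{ferrie,rambach,dekkers}. They learned photonic qubits with an average fidelity of $99.6\%$ and simulated the estimation of up to $100$ phases, but gave no bound on the error after $T$ photon pairs. Such bounds have since been found for a closely related model, in which each copy is tested against an adaptively chosen pure state. Up to logarithms, infidelity $1/T$ was obtained for qubits \cite{ltt} and $d^3/T$ in dimension $d$ \cite{lt}, with little disturbance of the copies. A recent report identifies $d^2$ as the optimal dimension dependence in that model, and shows that every estimate has average infidelity $\Omega(d^2/T)$ \cite{laif}. The best collective measurement on $T$ copies reaches $(d-1)/(T+d)$ \cite{hayashi,bruss}. A factor $d$ thus seems to be the price of a one-bit verdict.

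Here, we show that this factor can be recovered by changing only the generator. We call a generator \textit{classical} if it chooses each setting from a classical record, as in Ref.~\cite{huang}. We call it \textit{quantum} if it may also keep a quantum memory that is entangled with the light it sends. Both receive nothing but one classical bit per round. In our scheme (the \textit{coherently guided QGAN}), the memory holds the latent variables in superposition over many rounds. The verdicts imprint the gradient on this superposition as a phase, and a single measurement then reads all of its components.

We obtain four results. (i) For states, we find the optimal error of both kinds of generator, with exact constants, at every visibility [Eq.~\eqref{eq:state}]. At unit visibility the quantum generator improves on every classical one by the factor $2(d-1)$ and attains the collective-measurement limit. (ii) These constants are reached without prior knowledge of the state, and uniformly in $d$ and $V$, once $T\gg(d\ln d)^2/V^2$. (iii) Memory is the necessary resource, since an entangled ancilla that is measured in every round leaves the classical limit for states unchanged. (iv) For the frequency-bin phases of Ref.~\cite{huang}, we again find both optimal constants [Eq.~\eqref{eq:phase}]. At unit visibility they differ by the number of phases.

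Several of our tools are borrowed. Reading a gradient from the momentum of a register goes back to Jordan \cite{jordan} and was used for training in Ref.~\cite{verdon}. Tsang \cite{tsang} couples independent copies of a state to bosonic pointers in order to approach the Holevo bound. Our register differs in that it never receives the unknown state and that it also controls the outgoing light. Our lower bounds combine a van Trees argument \cite{gilllevit} with the purification method for adaptive channel estimation \cite{fujiwara,ddm,albarelli}, whose bounds are known to be attainable for one parameter \cite{zhou}. Seen from the generator, our task is to characterize an unknown detector. Das \textit{et al.} \cite{das} bounded the precision of such tasks and left open how much entanglement helps with several parameters. The benefit of shared entanglement for other inference tasks with limited communication is studied in Ref.~\cite{pigeons}.

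\section{Coherently guided QGAN by using quantum interference}\label{sec:method}
In each round two photons meet on a balanced beam splitter and are absorbed by detectors that do not resolve their internal modes. The verdict is $x=-1$ for a coincidence and $x=+1$ otherwise. This measurement has effects $(I+xV\,\mathrm{SWAP})/2$, where the visibility $V\in(0,1]$ is assumed known. We write $M_x$ for the induced effects on the system that the generator controls. They depend on the unknown parameters. The generator can lower the visibility to any $W\le V$ by flipping the verdict with probability $(1-W/V)/2$.

\textit{Gradient readout.} The latent register consists of $m$ continuous variables $z\in\mathbb R^m$. It starts with the wave function $g(z)=\prod_l w^{-1/2}\cos(\pi z_l/2w)$ on the cube $[-w,w]^m$. In each round, controlled on $z$, the generator prepares its light in a state entangled with a fresh ancilla, which we call the flag. After receiving $x$, it applies to the flag a unitary controlled on $x$ and $z$, and discards the flag. Let $\ket{\Psi_z}$ be the purified state of everything discarded in one round, including the photons and the verdict. It will be a smooth function of $z$. Define its Berry connection and its total sensitivity by
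\begin{equation}
\mathcal A_l(z)=\im\braket{\Psi_z}{\partial_l\Psi_z},\qquad G(z)=\sum_l\|\partial_l\Psi_z\|^2 .
\end{equation}
After $N$ rounds the generator measures the momentum $-i\nabla_z$ and divides the result by $N$. We claim that the outcome $Y$ satisfies, for every $v\in\mathbb R^m$,
\begin{equation}\label{eq:readout}
\E|Y-v|^2\le\frac{m\pi^2}{4w^2N^2}+\frac{\max_zG(z)}{N}+\max_z|\mathcal A(z)-v|^2,
\end{equation}
where the maxima are over the cube.

Indeed, the total state is $g(z)\Psi_z^{\otimes N}$. Write $\partial_l\Psi_z=i\mathcal A_l\Psi_z+\Psi_l^\perp$ with $\Psi_l^\perp$ orthogonal to $\Psi_z$. Applying $-i\partial_l-Nv_l$ to the total state gives $[-i\partial_lg+Ng(\mathcal A_l-v_l)]\Psi_z^{\otimes N}$ plus $N$ terms that each contain one factor $\Psi_l^\perp$. These $N+1$ vectors are orthogonal and $g$ is real, so the squared norm is
\begin{equation}
(\partial_lg)^2+N^2g^2(\mathcal A_l-v_l)^2+Ng^2\|\Psi_l^\perp\|^2 .
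\end{equation}
Summing over $l$ and integrating, with $\int(\partial_lg)^2=\pi^2/4w^2$, proves Eq.~\eqref{eq:readout}.

\textit{Information bound.} To prove optimality we need a bound for an arbitrary $T$-round quantum generator. Let $p(y)$ be the distribution of its final output. We take the set of outputs to be finite, since an estimate can be rounded to a finite net at arbitrarily small cost. Let $\partial_j$ now denote real or complex derivatives with respect to the unknown parameters. Suppose that, at some parameter value,
\begin{equation}\label{eq:split}
\partial_jM_x=\sqrt{M_x}A_{xj}+B_{xj}^\dagger\sqrt{M_x},\qquad
\sum_x\sqrt{M_x}A_{xj}=\sum_x\sqrt{M_x}B_{xj}=0 .
\end{equation}
Let $\bar\sigma$ be the state entering the measurement, averaged over the rounds. Put $\alpha=\sum_{x,j}\tr(\bar\sigma A_{xj}^\dagger A_{xj})$ and $\beta=\sum_{x,j}\tr(\bar\sigma B_{xj}^\dagger B_{xj})$. Then all complex functions $\zeta_j(y)$ obey
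\begin{equation}\label{eq:info}
\Big|\sum_{j,y}\zeta_j(y)\,\partial_jp(y)\Big|^2\le TJ\;\E\sum_j|\zeta_j|^2
\end{equation}
with $J=(\sqrt\alpha+\sqrt\beta)^2$.

To see this, purify the operations of the generator and represent each measurement by the isometry $\sum_x\ket x\ket x\otimes\sqrt{M_x}$. One copy of $x$ goes to the generator, and the other outputs are never touched again. Then $p(y)=\bra\Omega\Pi_y\ket\Omega$, where $\Omega$ is the final state and the $\Pi_y$ are orthogonal projectors. Replacing $\sqrt{M_x}$ in round $t$ by $A_{xj}$ or $B_{xj}$ turns $\Omega$ into a vector $\Omega^A_{jt}$ or $\Omega^B_{jt}$. Denote their sums over $t$ by $\Omega_j^A$ and $\Omega_j^B$. Since $p(y)$ is linear in the effects of each round,
\begin{equation}
\sum_y\zeta_j(y)\,\partial_jp(y)=\bra\Omega Z_j\ket{\Omega_j^A}+\bra{\Omega_j^B}Z_j\ket\Omega,\qquad Z_j=\sum_y\zeta_j(y)\Pi_y .
\end{equation}
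For $t<t'$, the isometries after round $t'$ cancel in $\braket{\Omega^A_{jt}}{\Omega^A_{jt'}}$, and round $t'$ contributes the factor $\sum_x\sqrt{M_x}A_{xj}=0$. Hence $\sum_j\|\Omega_j^A\|^2=T\alpha$, and likewise $\sum_j\|\Omega_j^B\|^2=T\beta$. Finally $\|Z_j\Omega\|^2=\|Z_j^\dagger\Omega\|^2=\E|\zeta_j|^2$, so the Cauchy-Schwarz inequality gives Eq.~\eqref{eq:info}.

If only classical information is kept between rounds, Eq.~\eqref{eq:info} also holds with $J$ any upper bound on the single-round Fisher information $\sum_j\E|\partial_j\ln p_{\rm round}|^2$. This follows from the Cauchy-Schwarz inequality and the chain rule for the Fisher information of the record.

\section{Coherently guided QGAN for adaptive characterization of quantum states and dynamics}\label{sec:state}
Let the source emit single photons in an unknown pure state $\rho=\kb\psi\psi$ of dimension $d=n+1\ge2$. The effects on the photon of the generator are $M_x=(I+xV\rho)/2$. Let $\mathcal E_c$ and $\mathcal E_q$ be the infimum, over classical and quantum generators respectively, of the worst-case mean infidelity $\sup_\psi\E[1-|\braket{\hat\psi}{\psi}|^2]$ after $T$ rounds. Our main result is that, for each kind of generator,
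\begin{equation}\label{eq:state}
\begin{gathered}
\frac{C}{T+4C}\le\mathcal E\le[1+o(1)]\frac CT,\\
C_c=\frac{2n^2\big(1+\sqrt{1-V^2}\big)}{V^2},\qquad
C_q=\frac{n\,[1+n(1-V^2)]}{V^2}.
\end{gathered}
\end{equation}
The lower bound holds for all $d$, $V$ and $T$, even on average over $\psi$. In the upper bound, $o(1)$ tends to zero uniformly in $d$ and $V$ as $V^2T/(d\ln d)^2\to\infty$. We first analyze one iteration, then prove convergence from a random start, and finally prove the lower bound.

\textit{Update rule.} Choose a basis $\ket0,\dots,\ket n$ in which $\ket0$ is the current guess. Let $\epsilon=1-\bra0\rho\ket0$ be its infidelity and let $P=I-\kb00$. The vector $u=P\rho\ket0$ is half the gradient of the fidelity. Given an estimate $\hat u$ of it, the next guess is $\ket0+\hat u$, normalized. Since $\ket0+u=\rho\ket0+\epsilon\ket0$, we have $\|(I-\rho)(\ket0+u)\|=\epsilon^{3/2}$. Also $\|\ket0+\hat u\|\ge1$, so the new infidelity obeys
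\begin{equation}\label{eq:update}
\sqrt{\epsilon'}\le|\hat u-u|+\epsilon^{3/2}.
\end{equation}

\textit{Classical iteration.} We use symmetric differences, as in Refs.~\cite{huang,lt}. For a fixed $f\in(0,1)$, each of the $4n$ states $\sqrt f\ket0+\Delta\sqrt{1-f}\ket j$, with $\Delta\in\{\pm1,\pm i\}$, is sent $N/4n$ times. The average verdict $\bar x_{j\Delta}$ has mean
\begin{equation}
V\big[f(1-\epsilon)+(1-f)\rho_{jj}+2\sqrt{f(1-f)}\,\re(\Delta^*u_j)\big].
\end{equation}
Thus $\hat u_j=\sum_\Delta\Delta\,\bar x_{j\Delta}/\big(4V\sqrt{f(1-f)}\big)$ is unbiased. A verdict has variance $1-(\E x)^2$, and the average of $\E x$ over $\Delta$ is at least $Vf(1-\epsilon)$. By convexity,
\begin{equation}\label{eq:cstep}
\E|\hat u-u|^2\le\frac{n^2}{V^2N}\,\frac{1-V^2f^2(1-\epsilon)^2}{f(1-f)} .
\end{equation}
The best $f$ is determined by the identity
\begin{equation}\label{eq:square}
1-V^2f^2=2(1+s)f(1-f)+[1-(1+s)f]^2,\qquad s=\sqrt{1-V^2}.
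\end{equation}
One factor $n$ in Eq.~\eqref{eq:cstep} arises because each round probes a single direction.

\textit{Coherent iteration.} We now probe all directions in superposition. Lower the visibility to some $W\le V$ with $0<W<1$, fix $r\in(0,1)$, and set
\begin{equation}
\mu=1-W^2,\qquad a^2=\frac{1-r}{1+n\mu},\qquad b^2=\mu a^2 .
\end{equation}
The latent variable is $z\in\mathbb C^n\simeq\mathbb R^{2n}$, and we write $\ket z=\sum_jz_j\ket j$. We take $w=r/(2\sqrt{2n})$, so that $|z|\le r/2$ on the cube. The flag has the $d+1$ levels $\ket0_F,\dots,\ket n_F,\ket\star_F$. For $x=\pm1$, define the photon-flag states
\begin{equation}\label{eq:probe}
\ket{\Phi_x(z)}=\big(a\ket0+xb\ket z\big)\ket0_F+\sum_{j=1}^n\big(b\ket j-(x-W)az_j^*\ket0\big)\ket j_F+c_x\ket0\ket\star_F .
\end{equation}
Because $\mu+(x-W)^2=2(1-xW)$, they are normalized when
\begin{equation}
c_x=\sqrt{r-2a^2(1-xW)|z|^2}\ \ge\sqrt{r(1-r)} .
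\end{equation}
Tracing out the flag gives
\begin{equation}
(a^2+r-b^2|z|^2)\kb00+Wab\big(\kb z0+\kb0z\big)+b^2\big(P+\kb zz\big),
\end{equation}
which does not depend on $x$. Therefore a unitary on the flag alone turns $\Phi_+(z)$ into $\Phi_-(z)$. The generator prepares $\Phi_+(z)$, sends the photon, and applies this unitary if a coincidence is reported. The unitary commutes with the measurement of the photon, so
\begin{equation}
\ket{\Psi_z}=\bigoplus_x\sqrt{M_x}\,\ket{\Phi_x(z)},\qquad M_x=(I+xW\rho)/2 .
\end{equation}

All quantities in Eq.~\eqref{eq:readout} follow from $\sum_xM_x=I$, $\sum_xxM_x=W\rho$ and
\begin{equation}
\nu\equiv\sum_x(x-W)^2\bra0M_x\ket0=\mu+2W^2\epsilon .
\end{equation}
In $\braket{\Psi_z}{\mathrm d\Psi_z}$, flag level $0$ contributes $abW\braket u{\mathrm dz}+b^2\braket z{\mathrm dz}$. The levels $j\ge1$ contribute $-abW\braket{\mathrm dz}u+a^2\nu\braket{\mathrm dz}z$, and the contribution of level $\star$ is real. Taking the imaginary part, and regarding $\mathcal A$ as a vector in $\mathbb C^n$, we find the exact expression
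\begin{equation}\label{eq:berry}
\mathcal A(z)=i\big[2abW\,u+(b^2-a^2\nu)z\big]=2iabW\,u-2ia^2W^2\epsilon\,z .
\end{equation}
The same three groups of levels give
\begin{equation}
G(z)=2nb^2+2na^2\nu+\sum_x\bra0M_x\ket0\,|\nabla c_x|^2 .
\end{equation}
Here $|\nabla c_x|^2=[2a^2(1-xW)]^2|z|^2/c_x^2\le2a^2(1-xW)\,r/(1-r)$, and $\sum_x2(1-xW)\bra0M_x\ket0=\mu+\nu$. Hence
\begin{equation}\label{eq:G}
G(z)\le a^2(\mu+\nu)\Big(2n+\frac r{1-r}\Big)\le\frac{4na^2(\mu+\epsilon)}{1-r}.
\end{equation}
The generator outputs $\hat u=Y/(2iabW)$. We insert Eqs.~\eqref{eq:berry} and \eqref{eq:G} into Eq.~\eqref{eq:readout} with $v=2iabWu$ and divide by $4a^4\mu W^2$. Let $C_q(W)$ be the constant of Eq.~\eqref{eq:state} at visibility $W$, so that $n/(a^2W^2)=C_q(W)/(1-r)$. Using $W\le1$, we obtain
\begin{equation}\label{eq:qstep}
\E|\hat u-u|^2\le\frac{C_q(W)}{(1-r)^2N}\left[1+\frac\epsilon\mu+\frac{\pi^2C_q(W)}{r^2\mu N}\right]+\frac{r^2\epsilon^2}{4\mu}.
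\end{equation}
This holds for every $\psi$ and $N$.

\textit{Convergence from a random start.} Below, $C$ is $C_c$ or $C_q$ according to the generator, $K$ is a sufficiently large absolute constant, and all implied constants are absolute. We use the standard majority amplification in the trace distance $\sqrt\epsilon$. Suppose a procedure lands within distance $\varrho$ of $\psi$ with probability at least $2/3$. Repeat it $O(\ln(1/\gamma))$ times and keep a candidate that lies within $2\varrho$ of more than half of the candidates. By Hoeffding's inequality and the triangle inequality, such a candidate exists and lies within $3\varrho$ of $\psi$, except with probability $\gamma$.

The first stage is a noisy power method \cite{hardt,bandit}. Run the classical iteration with $f=1/2$ and $\lceil Kd/V^2\rceil$ rounds per setting, and estimate $\rho_{00}$ by sending $\ket0$ equally often. This yields $\rho\ket0+\xi$, which we normalize and take as the next guess. The $2n+1$ real coordinates of $\xi$ are independent, centered and sub-Gaussian with variance proxy at most $1/(Kd)$. With $\lambda=|\braket\psi0|$, the usual Chernoff bounds give
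\begin{equation}\label{eq:tails}
\Pr\big[|\xi|>1/40\big]\le2^de^{-Kd/6400},\qquad
\Pr\big[|\braket\psi\xi|>\lambda/2\big]\le4e^{-Kd\lambda^2/16}.
\end{equation}
Outside these events, the tangent of the angle between the new guess and $\psi$ is at most $1/(20\lambda)$. The new overlap is then at least $\min(2\lambda,1/2)$, and if $\lambda\ge1/2$ the new distance is at most $1/10$. A Haar-random start has $\lambda^2\ge1/(10d)$ with probability at least $9/10$. After $k$ successful steps, $\lambda^2\ge\min(4^k/(10d),1/4)$. So $O(\ln d)$ steps suffice, and their failure probabilities \eqref{eq:tails} sum to at most $1/10$ for large $K$. After amplification, $\epsilon\le1/10$ except with probability $\gamma$. The cost is $O(V^{-2}n^2\ln d\,\ln(1/\gamma))$ rounds.

The second stage repeatedly halves a bound $\epsilon\le h\le1/10$. The classical generator takes $f=1/2$ and $N\ge KC_c/h$. The quantum generator takes $r=1/20$, $W^2=V^2(1-h)$ and $N\ge KC_q(W)/h$. In that case $\mu\ge h$ and $C_q(W)=(C_q+n^2h)/(1-h)$. Equation \eqref{eq:cstep} or \eqref{eq:qstep} then gives $\E|\hat u-u|^2\le h/400$. By Markov's inequality and Eq.~\eqref{eq:update}, $\sqrt{\epsilon'}\le\sqrt h/5$ with probability at least $3/4$. After amplification, $\epsilon'\le9h/25<h/2$ except with probability $\gamma$. One halving costs $O((n^2+C/h)\ln(1/\gamma))$ rounds.

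To decide when to stop halving, put
\begin{equation}
\tau=V^2T/n^2,\qquad L=\ln(d\tau),\qquad\kappa=(L\sqrt\tau)^{1/2},\qquad\epsilon_*=C/T .
\end{equation}
Then $1/(n\tau)\le\epsilon_*\le4/\tau$. The assumed limit implies $L^2/\tau\to0$, and thus $L/\kappa\to0$ and $\kappa^2/\tau\to0$. We take $\gamma=(d\tau)^{-2}$ and stop once $h\le\kappa\epsilon_*$, which takes $O(L)$ halvings. The first two stages together use
\begin{equation}
O\Big(\frac{n^2L^2}{V^2}+\frac{CL}{\kappa\epsilon_*}\Big)=O\Big(\frac{L^2}\tau+\frac L\kappa\Big)\,T=o(T)
\end{equation}
rounds. They fail with probability $O(L\gamma)=o(\epsilon_*)$, which is negligible because the infidelity is at most one. When they succeed, $\epsilon\le\kappa\epsilon_*\to0$ and $\epsilon^3\le16\kappa^3\epsilon_*/\tau^2=o(\epsilon_*)$.

The last stage is one iteration with the remaining $N=[1-o(1)]T$ rounds. Fix $\eta\in(0,1/2)$. The classical generator takes $f=(1-\eta)/(1+s)$. Then $f(1-f)\ge\eta/4$, and Eqs.~\eqref{eq:cstep} and \eqref{eq:square} give
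\begin{equation}
\E|\hat u-u|^2\le\frac{n^2}{V^2N}\Big[2(1+s)+\frac{4(\eta^2+2\epsilon)}\eta\Big]=[1+O(\eta)+o(1)]\,\epsilon_* .
\end{equation}
The quantum generator takes $r=\eta$ and $W^2=V^2(1-\eta/n)$. Since $C_q\ge n$,
\begin{equation}
C_q(W)=\frac{C_q+n\eta}{1-\eta/n}\le\frac{1+\eta}{1-\eta}\,C_q,\qquad
\mu\ge\max\Big(1-V^2,\frac\eta n\Big)\ge\frac{\eta\tau\epsilon_*}2,
\end{equation}
where we used $\tau\epsilon_*=1/n+1-V^2$. For fixed $\eta$ it follows that $\epsilon/\mu\le2\kappa/(\eta\tau)\to0$, that $C_q(W)/(\mu N)\to0$, and that $\epsilon^2/\mu\le2\kappa^2\epsilon_*/(\eta\tau)=o(\epsilon_*)$. So Eq.~\eqref{eq:qstep} also gives $[1+O(\eta)+o(1)]\epsilon_*$. By Eq.~\eqref{eq:update} and Minkowski's inequality, the same bound holds for $\E\epsilon'$. As $\eta$ is arbitrary, the upper bound in Eq.~\eqref{eq:state} follows.

\textit{Optimality.} Around any true state, now called $\ket0$, use the coordinates $\ket\psi\propto\ket0+\sum_j\theta_j\ket j$ and the complex derivatives $\partial_j=\partial/\partial\theta_j$. At $\theta=0$ we have $\partial_jM_x=xV\kb j0/2$. We show that Eq.~\eqref{eq:info} holds with $J=n^2/C$.

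For a quantum generator, set $\lambda=n(1-V^2)/[1+n(1-V^2)]$ and
\begin{equation}
A_{xj}=\frac{(1-\lambda)xV}{\sqrt2}\kb j0,\qquad B_{xj}=\frac{\lambda xV}{\sqrt{2(1+xV)}}\kb0j .
\end{equation}
If $V=1$ we take $B_{xj}=0$ and omit the terms containing $\lambda^2$ below. These operators satisfy Eq.~\eqref{eq:split}. They give $\alpha=nV^2(1-\lambda)^2\bar\sigma_{00}$ and $\beta=V^2\lambda^2(1-\bar\sigma_{00})/(1-V^2)$. By the Cauchy-Schwarz inequality,
\begin{equation}
(\sqrt\alpha+\sqrt\beta)^2\le V^2\Big[n(1-\lambda)^2+\frac{\lambda^2}{1-V^2}\Big]=\frac{n^2}{C_q}.
\end{equation}

For a classical generator we allow even more. Its photon, with reduced state $\sigma$, may be entangled with an ancilla that is measured after the verdict in the same round. The joint outcome $(x,o)$ then has probability $q_{xo}\tr(M_x\sigma_{xo})$. For each $x$, the weights $q_{xo}$ and states $\sigma_{xo}$ form an ensemble with mean $\sigma$ that does not depend on $\psi$. Put $f_{xo}=\bra0\sigma_{xo}\ket0$ and $f=\sigma_{00}$. From $\sigma_{xo}^2\le\sigma_{xo}$ we get $\sum_{j\ge1}|\bra0\sigma_{xo}\ket j|^2\le f_{xo}(1-f_{xo})$. The information in one round is therefore at most
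\begin{equation}
\sum_{x,o}q_{xo}\frac{V^2f_{xo}(1-f_{xo})}{2(1+xVf_{xo})}\le\frac{V^2f(1-f)}{1-V^2f^2}\le\frac{V^2}{2(1+s)}=\frac{n^2}{C_c},
\end{equation}
with ratios $0/0$ read by continuity. The first inequality is Jensen's, since $f(1-f)/(1+cf)$ has second derivative $-2(1+c)/(1+cf)^3\le0$ for $|c|\le1$. The second is Eq.~\eqref{eq:square}.

It remains to average over $\psi$. For an output $y$ let $F_y(\psi)=|\braket{\hat\psi_y}\psi|^2$. The Fubini-Study metric is Euclidean at $\theta=0$ up to second-order terms, and expanding $F_y$ there gives
\begin{equation}
\sum_j|\partial_jF_y|^2=F_y(1-F_y),\qquad\tfrac14\nabla^2F_y=\sum_j\partial_j\partial_j^*F_y=1-dF_y .
\end{equation}
Let $\bar\epsilon$ be the mean infidelity for Haar-random $\psi$. The manifold of pure states has no boundary, so integration by parts and Eq.~\eqref{eq:info} yield
\begin{equation}
n-d\bar\epsilon=\int\!\mathrm d\psi\sum_yp(y)\,(dF_y-1)=\re\int\!\mathrm d\psi\sum_{j,y}(\partial_jF_y)^*\,\partial_jp(y)\le n\sqrt{T\bar\epsilon/C}.
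\end{equation}
Since $d\le2n$, this gives $1-2\bar\epsilon\le\sqrt{T\bar\epsilon/C}$. Hence $1-4\bar\epsilon\le T\bar\epsilon/C$, which completes the proof of Eq.~\eqref{eq:state}.

Equation \eqref{eq:state} shows exactly how noise limits the advantage. The ratio $C_c/C_q$ is $2n$ at $V=1$, and it remains of order $n$ as long as $1-V=O(1/n)$. For $n=100$ and $V=0.99$ it is about $76$.

The result also applies to dynamics. Let an unknown unitary $U$ on $N_U$ levels act on one degree of freedom of the source photon, maximally entangled with another one. This produces a pure state with $d=N_U^2$. Rounding its estimate to the nearest maximally entangled state at most doubles the trace distance. The mean process infidelity $\E[1-|\tr(\hat U^\dagger U)|^2/N_U^2]$ is then at most $[4+o(1)]C_q/T$.

\section{Coherently guided QGAN for multiple phase estimation}\label{sec:phase}
In the phase-estimation scheme of Ref.~\cite{huang}, a photon pair is entangled over $n$ pairs of frequency bins, which we take to have equal weights. The sample imprints phases $\psi_k$, and a wave shaper run by the generator imprints phases $\phi_k$. Writing $\ket0=n^{-1/2}\sum_k\ket{\omega_s^k\omega_i^k}$ and $\ket k=\ket{\omega_i^k\omega_s^k}$, the state and the effects restricted to these vectors are
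\begin{equation}\label{eq:pair}
\ket{\Xi_\phi}=\frac{\ket0}{\sqrt2}+\sum_{k=1}^n\frac{e^{i(\psi_k-\phi_k)}}{\sqrt{2n}}\ket k,\qquad
M_x=\frac I2+\frac{xV}{2\sqrt n}\sum_k\big(\kb0k+\kb k0\big).
\end{equation}
Thus $\E x=(V/n)\sum_k\cos(\psi_k-\phi_k)$. The generator can act on the light only through the shaper. A quantum generator may control the setting $\phi$ coherently from its memory.

We measure the error by $n^{-1}\sum_k2[1-\cos(\hat\psi_k-\psi_k)]$, which is the mean square error per phase when errors are small. Let $\mathcal L_c$ and $\mathcal L_q$ be the optimal worst-case expectations. For each kind of generator we show that
\begin{equation}\label{eq:phase}
\begin{gathered}
\frac D{T+D}\le\mathcal L\le[1+o(1)]\frac DT,\\
D_c=\frac{n^2}{V^2},\qquad D_q=\frac{n\Lambda}{2V^2},\qquad\Lambda=2+(n-1)(1-V^2).
\end{gathered}
\end{equation}
The lower bound holds for all $T$. In this section the limit is $T\to\infty$ at fixed $n$ and $V$, and implied constants may depend on both.

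\textit{Coarse estimate.} Both generators first spend $\lceil T^{7/8}\rceil$ rounds on independent uniformly random settings. For these, $\E[xe^{i\phi_k}]=Ve^{i\psi_k}/2n$. Let $\phi_k^0$ be the argument of the empirical mean of $xe^{i\phi_k}$, and let $\delta_k=\psi_k-\phi_k^0\in(-\pi,\pi]$. By Hoeffding's inequality, $|\delta|\le T^{-2/5}$ except with probability $e^{-\Omega(T^{3/40})}=o(1/T)$. Then $|\sin\delta_k-\delta_k|^2=o(1/T)$, so it suffices to estimate $\sin\delta_k$ in the remaining $N=[1-o(1)]T$ rounds and add the result to $\phi_k^0$.

\textit{Classical iteration.} The generator sets $\phi_k=\phi_k^0+\Delta_k\pi/2$ with independent random signs $\Delta_k$. Then $nx\Delta_k/V$ has mean $\sin\delta_k$ and variance at most $n^2/V^2$. Its average over the $N$ rounds attains $D_c$.

\textit{Coherent iteration.} Let $e_0,\dots,e_n$ be orthonormal flag vectors, and identify the latent variable $z\in\mathbb R^n$ with $\sum_kz_ke_k$. Define real unit vectors by normalizing
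\begin{equation}\label{eq:flags}
\chi_0^x\propto e_0+xz,\qquad\chi_k^x\propto t_k-x(z\cdot t_k)\,e_0,\qquad t_k=e_k-V(z-z_ke_k).
\end{equation}
Their Gram matrix does not depend on $x$. It has $\chi_0^x\cdot\chi_k^x=0$, and $\Gamma_{kl}=\chi_k^x\cdot\chi_l^x=O(|z|)$ for $k\ne l$. For small $z$,
\begin{equation}
Q_z(\Delta)=2^{-n}\Big(1+\sum_{k<l}\Gamma_{kl}\Delta_k\Delta_l\Big)
\end{equation}
is a probability distribution on $\{\pm1\}^n$ with $\E\Delta_k=0$ and $\E\Delta_k\Delta_l=\Gamma_{kl}$.

The generator prepares an $n$-qubit flag in the state $\sum_\Delta\sqrt{Q_z(\Delta)}\ket\Delta$. Controlled on the flag, the shaper applies $\phi_k^0$ if $\Delta_k=1$ and $\phi_k^0+\pi$ otherwise. The flag vectors that accompany $\ket0$ and $\ket k$ are then $\sum_\Delta\sqrt{Q_z}\ket\Delta$ and $\sum_\Delta\Delta_k\sqrt{Q_z}\ket\Delta$. They have the Gram matrix of Eq.~\eqref{eq:flags}, so after the verdict a flag unitary maps them to $\chi_0^x$ and $\chi_k^x$. This realizes
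\begin{equation}
\ket{\Psi_z}=\bigoplus_x\sqrt{M_x}\Big[\frac1{\sqrt2}\ket0\chi_0^x+\sum_k\frac{e^{i\delta_k}}{\sqrt{2n}}\ket k\chi_k^x\Big].
\end{equation}
At $z=0$ the derivatives with respect to $z_l$ are $\partial_l\chi_0^x=xe_l$, $\partial_l\chi_l^x=-xe_0$, and $\partial_l\chi_k^x=-Ve_l$ for $k\ne0,l$. Therefore
\begin{align}
\mathcal A_l&=\frac V{4n}\sum_{x,k}x\sin\delta_k\,\big(\chi_0^x\cdot\partial_l\chi_k^x-\chi_k^x\cdot\partial_l\chi_0^x\big)=-\frac Vn\sin\delta_l+O(|\delta||z|),\\
G&=\frac1{4n}\sum_{l,x,k}\big(|\partial_l\chi_0^x|^2+|\partial_l\chi_k^x|^2+2xV\cos\delta_k\,\partial_l\chi_0^x\cdot\partial_l\chi_k^x\big)=\frac\Lambda2+O(|\delta|+|z|).
\end{align}
We apply Eq.~\eqref{eq:readout} with $v_l=-(V/n)\sin\delta_l$ and $w=T^{-1/4}$. Its first and third terms are $O(T^{-3/2})$ and $O(T^{-13/10})$. The estimates $-nY_l/V$ of $\sin\delta_l$ thus have total mean square error at most $[1+o(1)]\,n^2\Lambda/(2V^2T)$. Dividing by $n$ gives $D_q$.

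\textit{Optimality.} Now let $\partial_j=\partial/\partial\psi_j$. We show that Eq.~\eqref{eq:info} holds with $J=n/D$. For a classical setting put $c=n^{-1}\sum_k\cos(\psi_k-\phi_k)$. By convexity, the information in one round is
\begin{equation}
\frac{V^2\sum_k\sin^2(\psi_k-\phi_k)}{n^2(1-V^2c^2)}\le\frac{V^2(1-c^2)}{n(1-V^2c^2)}\le\frac{V^2}n=\frac n{D_c}.
\end{equation}

For a quantum generator, we move a small change of $\psi_j$ from the state to the effects, so that
\begin{equation}
\partial_jM_x=i\big[M_x,\kb jj\big]=\frac{ixV}{2\sqrt n}\big(\kb0j-\kb j0\big).
\end{equation}
Define
\begin{equation}
X_{xj}=x\sqrt n\,\kb0j-\frac x{\sqrt n}\kb j0-V\sum_{k\ne0,j}\kb kj .
\end{equation}
Direct multiplication gives
\begin{align}
2M_xX_{xj}&=\frac x{\sqrt n}\big[(\Lambda-1)\kb0j-\kb j0\big]+V\Big(\kb jj-\frac{\kb00}n\Big),\label{eq:MX}\\
\sum_xX_{xj}^\dagger M_xX_{xj}&=\frac{\kb00}n+(\Lambda-1)\kb jj .\label{eq:XMX}
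\end{align}
By Eq.~\eqref{eq:MX}, the choice $A_{xj}=B_{xj}=(iV/\Lambda)\sqrt{M_x}X_{xj}$ satisfies the first condition in Eq.~\eqref{eq:split}. The sum $\sum_x\sqrt{M_x}A_{xj}$ is proportional to $\kb jj-\kb00/n$. It is not zero, but its expectation vanishes in every $\Xi_\phi$. This is enough. The light enters each round through the isometry $\sum_\phi\kb\phi\phi\otimes\ket{\Xi_\phi}$ on the control register, so the factor contributed by round $t'$ in the proof of Eq.~\eqref{eq:info} is
\begin{equation}
\sum_\phi\kb\phi\phi\,\bra{\Xi_\phi}\sum_x\sqrt{M_x}A_{xj}\ket{\Xi_\phi}=0 .
\end{equation}
The operator \eqref{eq:XMX} has expectation $\Lambda/2n$ in every $\Xi_\phi$. Hence $\alpha=\beta=V^2/2\Lambda$ and $J=2V^2/\Lambda=n/D_q$.

Finally, let $\bar\ell$ be the expected error for uniformly random phases. Integration by parts on the torus, Eq.~\eqref{eq:info} and $\sin^2\vartheta\le2(1-\cos\vartheta)$ give
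\begin{equation}
n\Big(1-\frac{\bar\ell}2\Big)=\int\!\frac{\mathrm d^n\psi}{(2\pi)^n}\sum_{j,y}\sin\big(\hat\psi_j(y)-\psi_j\big)\,\partial_jp(y)\le n\sqrt{T\bar\ell/D}.
\end{equation}
Hence $1-\bar\ell\le T\bar\ell/D$, which completes the proof of Eq.~\eqref{eq:phase}.

For the $100$ phases considered in Ref.~\cite{huang}, Eq.~\eqref{eq:phase} gives $D_c/D_q=100$ at $V=1$ and $D_c/D_q\approx50$ at $V=0.99$. At high accuracy, these are the factors by which coherent guidance reduces the number of photon pairs relative to the best classical feedback rule.

\section{Discussion}
We have determined the optimal precision of adversarial learning with a HOM discriminator, for pure states and for multiple phases, and for generators with and without quantum memory. The self-guided algorithm of Ref.~\cite{huang} is subject to the classical bounds for every choice of hyperparameters. The coherently guided generator beats these bounds, and it does not contradict the $\Omega(d^2/T)$ limit of Ref.~\cite{laif} because its reference photon is not a classically chosen state. At unit visibility, one bit per copy is enough to learn a pure state as precisely, to leading order, as if all the copies had been stored and measured jointly. The generator needs $2(d-1)$ oscillators and one reusable flag, however large $T$ is.

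These results are theoretical. They assume a known visibility and a noiseless memory with ideal controlled operations, which is much more demanding than the wave plates of Ref.~\cite{huang}. We have counted photon pairs and not gates, and we have not treated photon loss or mixed sources. We also do not claim that the threshold $(d\ln d)^2/V^2$ is optimal, and Eq.~\eqref{eq:phase} is proved only at fixed $n$. For an experiment, the most useful next step would be to determine how much of the advantage survives when the latent register stays coherent for only a limited number of rounds.

\end{document}
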